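\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ex}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ln}[1]{\mathsf{S}_{#1}}
\newcommand{\f}[2]{\tfrac{#1}{#2}}

\title{Realizing Lattices of Diagonal Nichols Algebras:\\ a Short Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice realizes a diagonal braiding if its Gram matrix is a logarithm of the
braiding matrix and satisfies Semikhatov's conditions in every Weyl chamber.
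Flandoli and Lentner classified the realizations of the finite-dimensional Nichols
algebras of rank~2 by going through Heckenberger's list row by row. We give a short
proof of their theorem that does not use this list. It solves a few linear equations
at one place in the root system, and these yield six one-parameter families and six
isolated lattices. We then recover their results on Cartan type, super Lie type and
rank~3, with three corrections.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\Lambda$ be a lattice, not assumed integral, with Gram matrix $(m_{ij})$. The
numbers $q_{ij}=\ex{\pi\ii m_{ij}}$ define a diagonal braiding and a Nichols algebra
$\cB(q)$. Under a convergence assumption, the screening operators attached to the
basis of $\Lambda$ satisfy the relations of $\cB(q)$ \cite{Len}. To go back from a
braiding to a lattice one has to choose logarithms. Semikhatov \cite{Sem} proposed
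linear conditions on this choice, and showed that they make the central charge
invariant under a reflection. Flandoli and Lentner \cite{FL} call $\Lambda$ a
\emph{realization} if these conditions hold in all Weyl chambers. Their
classification theorem \cite[Theorem~8.22]{FL} lists the realizations of all
finite-dimensional diagonal Nichols algebras of rank~2, and their results in higher
rank build on it.

The aim of this article is a short proof of that theorem
(Theorem~\ref{main} and Corollary~\ref{rows}). The proof in \cite{FL} starts from
Heckenberger's classification. It treats the sixteen connected rows of his table
separately, uses the root system of each, and distinguishes further cases for small
orders of $q$. We classify the quadratic forms directly, and the braidings come out
at the end.

The idea is to arrange the roots in a sequence with
$\beta_{k-1}+\beta_{k+1}=c_k\beta_k$. In terms of the norms
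$x_k=(\beta_k,\beta_k)$, the realization condition becomes
\[
 x_{k-1}=x_{k+1}\qquad\text{or}\qquad x_k=\frac{2}{c_k+1}\qquad\text{for each }k.
\]
In a finite root system some $c_k$ equals $1$ and has a neighbour equal to $1$, $2$
or $3$. The condition at these two places leaves $3\times4$ possibilities. Eight of
them are already the one-parameter families. The other four are settled by looking
at most two roots further.

Several ingredients are known. Lemma~\ref{patterns} is a fact about the quiddity
cycles of Conway and Coxeter \cite{CC}; it appears in \cite[Section~2]{Cun}, and in a
finer form in \cite[Section~4]{WH}. We include a proof. Starting from the smallest
Cartan entries is the strategy of Heckenberger \cite{Hec2} and of Wang and
Heckenberger \cite{WH} for classifying the braidings themselves. Our case distinction
is an additive counterpart of theirs, made short by the fact that rational numbers
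can be compared in size. Following the values of a binary form along adjacent vectors
is the method of Conway's topograph \cite{Con}. Diagonal forms like those in
Section~\ref{series} are familiar from the deformed root systems of Sergeev and
Veselov \cite{SV}.

The paper is organized as follows. Section~\ref{prelim} recalls the Weyl groupoid,
and Section~\ref{formulation} rewrites the problem as a recursion.
Section~\ref{rank2} proves the theorem. Its proof uses no result of \cite{FL} and no
classification of Nichols algebras. Section~\ref{higher} is not needed for the
theorem. It derives the explicit lists of \cite{FL} in higher rank, and there we do
use Heckenberger's tables.

\section{Preliminaries on Nichols algebras}\label{prelim}

A diagonal braiding $(q_{ij})$ of rank $r$ extends to a bicharacter $q$ on $\Z^r$,
with standard basis $\alpha_1,\dots,\alpha_r$. Its \emph{$q$-diagram} has node labels
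$q_{ii}$ and edge labels $q_{ij}q_{ji}$, and edges labelled $1$ are omitted. We write
$\G_n$ for the set of primitive $n$th roots of unity. If $q_{ii}\ne1$ is a root of
unity, the Cartan entries for $j\neq i$ are
\[
 c_{ij}=-\min\{n\ge0\mid q_{ii}^nq_{ij}q_{ji}=1\text{ or }q_{ii}^{n+1}=1\}.
\]
The reflection at $i$ replaces $\alpha_i$ by $-\alpha_i$, and $\alpha_j$ by
$\alpha_j-c_{ij}\alpha_i$. It does not change the entries $c_{ij}$ of row $i$. The
bases obtained by iterated reflections are the \emph{chambers}, and their members are
the \emph{roots}. We use the following criterion, which combines Theorem~1 and
property~(P) in \cite[Section~3]{Hec2}.

\begin{teo}\label{finite}
The algebra $\cB(q)$ is finite-dimensional if and only if all iterated reflections
are defined, the set of roots is finite, and $q(\beta,\beta)$ is a root of unity
other than $1$ for every root $\beta$.
\end{teo}

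\section{Formulation of the classification problem}\label{formulation}

A \emph{lift} of $q$ is a rational symmetric bilinear form
$(\alpha_i,\alpha_j)=m_{ij}$ with $\ex{\pi\ii m_{ii}}=q_{ii}$ and
$\ex{2\pi\ii m_{ij}}=q_{ij}q_{ji}$. Rationality is automatic when $\cB(q)$ is
finite-dimensional. In \cite{FL} one asks for $\ex{\pi\ii m_{ij}}=q_{ij}$, which only
selects one of the braidings with the given $q$-diagram.

We call $(\beta,\beta)$ the \emph{norm} of $\beta$. In the situation of
Theorem~\ref{finite}, no root has norm in $2\Z$. For an ordered pair of roots $\alpha_i$, $\alpha_j$
of a chamber put $x=m_{ii}$ and $y=-2m_{ij}$. Then $-c_{ij}$ equals
\begin{equation}\label{cxy}
 c(x,y)=\min\{n\ge0\mid y-nx\in2\Z\text{ or }(n+1)x\in2\Z\}.
\end{equation}

\begin{defin}[{\cite[Definition~5.1]{FL}}]
A lift is a \emph{realization} if, in every chamber and for all $i\neq j$, the
numbers $x$, $y$ and $c=c(x,y)$ satisfy
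\[
 \text{(A)}\quad y=cx\qquad\text{or}\qquad\text{(B)}\quad x=\frac2{c+1}.
\]
\end{defin}

For $c=0$ condition (B) is impossible, so unconnected nodes must be orthogonal. Hence
the realizations of a disconnected diagram of rank~2 are exactly its diagonal lifts.

Now let the diagram be connected of rank~2. Put $\beta_0=\alpha_1$ and
$\beta_1=-\alpha_2$. Reflecting alternately at the two nodes produces a sequence
$(\beta_k)_{k\in\Z}$ such that the chambers are, up to sign, the pairs
$\{\beta_k,-\beta_{k+1}\}$. With $x_k=(\beta_k,\beta_k)$ and
$y_k=2(\beta_k,\beta_{k+1})$ we have
\[
 \beta_{k-1}+\beta_{k+1}=c_k\beta_k,\qquad c_k=c(x_k,y_{k-1})=c(x_k,y_k).
\]
All $c_k$ are positive, because $c_k=0$ and $c_{k+1}=0$ both mean $y_k\in2\Z$.
Bilinearity gives the recursion
\begin{equation}\label{rec}
 y_k=2c_kx_k-y_{k-1},\qquad x_{k+1}=x_{k-1}+c_k(c_kx_k-y_{k-1}),
\end{equation}
which also holds with the sequence read backwards. A single triple
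$(x_k,y_k,x_{k+1})$ thus determines everything. By \eqref{rec}, the three equations
\[
 y_{k-1}=c_kx_k,\qquad y_k=c_kx_k,\qquad x_{k-1}=x_{k+1}
\]
are equivalent, and we call $k$ a \emph{mirror} if they hold. So a lift is a
realization if and only if every $k$ is a mirror or satisfies $x_k=2/(c_k+1)$. In
particular, in a realization
\begin{equation}\label{obs}
 x_k>1\quad\Longrightarrow\quad y_{k-1}=y_k\ge x_k.
\end{equation}

\begin{lem}\label{mirror}
If $k$ is a mirror, then the orthogonal reflection $s_k$ in $\beta_k$ sends
$\beta_{k+j}$ to $-\beta_{k-j}$ for all $j$. In particular, the sequences $x$, $y$
and $c$ are symmetric about the position of $\beta_k$.
\end{lem}

\begin{proof}
We have $s_k\beta_k=-\beta_k$ and
$s_k\beta_{k+1}=\beta_{k+1}-c_k\beta_k=-\beta_{k-1}$. The coefficients of the
recursion depend only on the form, which $s_k$ preserves, so induction on $j$ applies.
\end{proof}

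If $c_k=1$, then $\beta_k=\beta_{k-1}+\beta_{k+1}$. When no two entries $1$ are
adjacent, we may \emph{prune} the sequence by deleting all these $\beta_k$. The
remaining vectors satisfy a recursion of the same shape, in which each $c_j$ is
lowered by the number of deleted neighbours. Consecutive vectors are still
independent. The pruned sequence takes finitely many values if and only if the
original one does.

\begin{lem}\label{patterns}
If the set of roots is finite, then $(c_k)$ contains $(1,1)$, $(2,1)$, $(1,2)$ or
$(1,3,1)$ as consecutive entries.
\end{lem}

\begin{proof}
Otherwise pruning gives vectors with $\gamma_{j-1}+\gamma_{j+1}=d_j\gamma_j$ and all
$d_j\ge2$. Choose $\gamma_j$ of maximal length for an auxiliary Euclidean metric.
Then equality holds in the triangle inequality for $\gamma_{j-1}+\gamma_{j+1}$. So
$\gamma_{j+1}$ is proportional to $\gamma_j$, a contradiction.
\end{proof}

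\section{Rank 2}\label{rank2}

\subsection{Construction of $(m_{ij})$}

Each line of Table~\ref{T1} is a piece of the sequences $x$, $y$, $c$, running from
one mirror to the next. Each triple $(x,y,x')=(x_k,y_k,x_{k+1})$ in it, read in
either direction, stands for the Gram matrix with
\[
 m_{11}=x,\qquad m_{12}=-y/2,\qquad m_{22}=x'.
\]
The index of a line anticipates its row in Heckenberger's list.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
 & $x_0,x_1,\dots$ & $y_0,y_1,\dots$ & $c_0,c_1,\dots$ & $t\in\Q$\\\hline
$\Ln2$ & $t,\ t$ & $t$ & $1,1$ & $t\notin2\Z$\\
$\Ln3$ & $t,\ 1,\ 1,\ t$ & $t,\ 2-t,\ t$ & $1,1,1,1$ & $t\notin2\Z$\\
$\Ln4$ & $t,\ 2t$ & $2t$ & $2,1$ & $t\notin\Z$\\
$\Ln5$ & $t,\ 1,\ 1-t$ & $2t,\ 2-2t$ & $2,1,2$ & $t\notin\Z$\\
$\Ln6$ & $t,\ \f23,\ \f83-t$ & $t,\ \f83-t$ & $1,2,1$ & $t,\ t-\f23\notin2\Z$\\
$\Ln{11}$ & $t,\ 3t$ & $3t$ & $3,1$ & $2t,\ 3t\notin2\Z$\\\hline
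$\Ln9$ & $\f16,\ 1,\ \f23,\ \f23,\ 1,\ \f16$ & $\f12,\ \f32,\ \f76,\ \f32,\ \f12$
 & $3,1,2,2,1,3$ &\\
$\Ln{10}$ & $\f19,\ 1,\ \f23,\ \f59$ & $\f49,\ \f{14}9,\ \f{10}9$ & $4,1,2,2$ &\\
$\Ln{12}$ & $\f14,\ 1,\ \f12,\ \f74$ & $\f34,\ \f54,\ \f74$ & $3,1,3,1$ &\\
$\Ln{13}$ & $\f1{12},\ 1,\ \f23,\ \f12,\ \f{23}{12}$
 & $\f5{12},\ \f{19}{12},\ \f{13}{12},\ \f{23}{12}$ & $5,1,2,3,1$ &\\
$\Ln{14}$ & $\f15,\ 1,\ \f25$ & $\f45,\ \f65$ & $4,1,3$ &\\
$\Ln{17}$ & $\f17,\ 1,\ \f37$ & $\f57,\ \f97$ & $5,1,3$ &
\end{tabular}
\caption{The realizations of connected diagrams of rank 2.}\label{T1}
\end{table}

\begin{prop}\label{exist}
Every triple in Table~\ref{T1} is a realization of a braiding with finite-dimensional
Nichols algebra.
\end{prop}

\begin{proof}
Each line obeys \eqref{rec}. Its two ends satisfy (A), and its inner entries satisfy
(B). We check that the listed $c_k$ are the values \eqref{cxy}. At an end this means
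that none of $x,2x,\dots,cx$ lies in $2\Z$. At an inner entry it means that
$y\not\equiv0,x,\dots,(c-1)x$ modulo $2$. In the six families these are the stated
restrictions on $t$. In the other lines the first condition is visible, and the
second holds because $y/x\notin\Z$.

By Lemma~\ref{mirror}, the full sequences arise by reflecting the line repeatedly in
its ends. So (A) or (B) holds everywhere, and no $x_k$ lies in $2\Z$. The period of
$(c_k)$ occurs in one of the following chains, in which an arrow is a pruning:
\begin{gather*}
 (5,1,2,3,1,3,2,1)\to(3,1,2,2,1)\to(1),\qquad (5,1,3,1)\to(3,1)\to(1),\\
 (4,1,2,2,2,1)\to(2,1)\to(0),\qquad (4,1,3,1)\to(2,1).
\end{gather*}
The constant sequences $(1)$ and $(0)$ give six and four vectors, respectively. Hence
the set of roots is finite, and Theorem~\ref{finite} applies.
\end{proof}

\subsection{Classification}

\begin{teo}\label{main}
The realizations of the finite-dimensional diagonal Nichols algebras of rank~$2$ with
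connected diagram are exactly the triples in Table~\ref{T1}.
\end{teo}

\begin{proof}
Take a realization. By Proposition~\ref{exist} and its proof, it is enough to find
one of its triples $(x_k,y_k,x_{k+1})$ in the table.

After shifting and reversing the indices, we may assume that $c_1=1$ and that
$c=c_0$ is the smallest entry adjacent to any $1$. By Lemma~\ref{patterns} we have
$c\le3$, and for $c=3$ we may also assume $c_{-1}=1$. The condition at $0$ reads
$y_0=cx_0$ or $x_0=2/(c+1)$. The condition at $1$ reads $y_0=x_1$ or $x_1=1$. This
leaves the following possibilities for $(x_0,y_0,x_1)$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & (t,ct,ct) & (t,ct,1) & (\f2{c+1},t,t) & (\f2{c+1},t,1)\\\hline
 c=1 & \Ln2 & \Ln3 & \Ln3 & \Ln3\\
 c=2 & \Ln4 & \Ln5 & \Ln6 & \text{Case 1}\\
 c=3 & \Ln{11} & \text{Case 2} & \text{Case 3} & \text{Case 3}
\end{array}
\]
In the eight entries that name a line, the restriction on $t$ follows from
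$x_0\notin2\Z$ and $c(x_0,y_0)=c$.

\medskip\noindent
\emph{Case 1: $c_0=2$, $x_0=\frac23$, $x_1=1$.}
Put $u=x_2$. From \eqref{rec} we get
\[
 y_0=\f53-u,\qquad y_1=\f13+u,\qquad y_{-1}=1+u,\qquad x_{-1}=\f13+2u.
\]
The condition at $2$ reads $(c_2-1)u=\frac13$ or $u=2/(c_2+1)$, so $u>0$. With
$a=c_{-1}$, the condition at $-1$ reads
\[
 u=\frac{3-a}{6a-3}\qquad\text{or}\qquad u=\frac{5-a}{6a+6}.
\]
The positive values are $u=\frac23,\frac19$ and
$u=\frac13,\frac16,\frac1{12},\frac1{30}$. For the first five, the triple
$(\frac23,\frac53-u,1)$ lies in $\Ln6$, $\Ln{10}$, $\Ln5$, $\Ln9$, $\Ln{13}$,
respectively. For the last one $a=4$, and \eqref{rec} gives $x_{-2}=\frac{44}{15}$
and $y_{-2}=\frac{13}6$. This contradicts \eqref{obs}.

\medskip\noindent
\emph{Case 2: $c_0=3$, $(x_0,y_0,x_1)=(t,3t,1)$.}
Here $0$ is a mirror. Put $v=x_2$ and $b=c_2$, so that $b\ge3$. From \eqref{rec} we
get $v=1-2t$ and $y_1=\frac12(1+3v)$.

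Suppose that $2$ is a mirror. Then $v=1/(2b-3)$ and $t=(b-2)v$. Since
$\beta_1=\beta_0+\beta_2$, we have $2(\beta_0,\beta_2)=1-t-v=t$, and therefore
\[
 s_0\beta_2=\beta_2-\beta_0,\qquad s_2\beta_0=\beta_0-(b-2)\beta_2.
\]
So $s_0s_2\ne\mathrm{id}$ has determinant $1$ and trace $b-4$. It permutes the roots
by Lemma~\ref{mirror}, so it has finite order, and $b\le5$. The values $b=3,4,5$ give
$t=\frac13,\frac25,\frac37$, and the triple lies in $\Ln{11}$, $\Ln{14}$, $\Ln{17}$.

Otherwise $v=2/(b+1)$. For $b=3$ we get $t=\frac14$, and the triple lies in
$\Ln{12}$. For $b\ge4$ we have $v\le\frac25$, and \eqref{rec} with $bv=2-v$ gives
\[
 y_2=\f72(1-v),\qquad x_3=1+\f b2(3-5v)\ge7-10v.
\]
Then $x_3\ge3$ and $x_3-y_2\ge\frac12(7-13v)>0$. This contradicts \eqref{obs}.

\medskip\noindent
\emph{Case 3: $c_0=3$, $c_{\pm1}=1$, $x_0=\frac12$.}
If $0$ is a mirror, we are in one of the first two columns. So let $x_{-1}\ne x_1$.
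After reversing the indices if necessary we have $x_1\neq1$, and hence $y_0=x_1=t$.
Now \eqref{rec} gives $y_{-1}=3-t$ and $x_{-1}=\frac92-2t$. Condition (A) at $-1$
would give $t=\frac32$ and $x_{-1}=x_1$. So (B) holds there, which gives $t=\frac74$,
and the triple lies in $\Ln{12}$.
\end{proof}

Exponentiating Table~\ref{T1} translates the theorem into the form it has in
\cite{FL}. Rows and parameters refer to \cite[Table~1]{Hec3}.

\begin{cor}[{\cite[Theorem~8.22]{FL}}]\label{rows}
Apart from the diagonal lifts in row~$1$, the realizations in rank~$2$ are the
following.
\begin{enumerate}
\item For $n=2,3,4,5,6,11$, row $n$ is realized by the family $\Ln n$, with
$q=\ex{\pi\ii t}$. In row~$6$ this requires $\zeta=\ex{2\pi\ii/3}$.
\item Row~$2$ with $q=-1$ is also realized by $\Ln3$. Row~$4$ is also realized by
$\Ln5$ if $q\in\G_4$, and by $\Ln6$ with $t\in\frac43+2\Z$ if $q=\ex{2\pi\ii/3}$.
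\item For $n=9,10,12,13,14,17$, row $n$ is realized by $\Ln n$, where respectively
\[
 \zeta=\ex{5\pi\ii/6},\ \ex{-4\pi\ii/9},\ \ex{\pi\ii/4},\ \ex{\pi\ii/12},\
 \ex{2\pi\ii/5},\ \ex{-4\pi\ii/7}.
\]
\end{enumerate}
In particular, rows $7$, $8$, $15$ and $16$ have no realization.
\end{cor}

With $t=2m$, these are the matrices constructed in \cite[Sections~6, 7 and~8.1]{FL},
up to reflections. Item~2 collects the values of $t$ at which one of our families
passes into another row of Heckenberger's table.

\section{Higher rank}\label{higher}

Throughout this section $\cB(q)$ is finite-dimensional of rank $r\ge3$. The root
systems of the diagrams named below are taken from \cite{AA}.

\subsection{Reduction to planes}

Every plane spanned by two roots is spanned by two members of some chamber
\cite[Theorem~2.4]{CH}. The reflections at these two nodes run through the roots in
the plane. Since (A) and (B) involve only two nodes, we obtain the following.

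\begin{lem}\label{planes}
A lift is a realization if and only if its restriction to every plane spanned by two
roots is a realization of rank~$2$.
\end{lem}

For a plane with two, three or four pairs of roots, Section~\ref{formulation} turns
this condition into the following.
\begin{itemize}
\item[(P2)] The two pairs are orthogonal.
\item[(P3)] Each of the three pairs has norm $1$, unless the other two have equal
norms.
\item[(P4)] Write the pairs as $\gamma$, $\delta$, $\gamma\pm\delta$. Then
$\gamma\pm\delta$ have norm $1$ unless $\gamma$, $\delta$ have equal norms. Likewise
$\gamma$, $\delta$ have norm $\frac23$ unless $\gamma\pm\delta$ have equal norms.
\end{itemize}

Lemma~\ref{planes} decides any given diagram in finitely many steps. One chooses a
triple from Table~\ref{T1} for each edge, matches the norms at common nodes, and
imposes the linear conditions from each plane. As in \cite{FL}, we do not tabulate the
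outcome for the diagrams of rank $\ge4$ other than those below.

\subsection{Cartan type and super Lie type}\label{series}

The infinite series of Heckenberger's classification \cite{Hec} have the root systems
\[
 A_r=\{e_i-e_j\},\qquad B_r=\{\pm e_i\pm e_j,\ \pm e_i\},\qquad
 D_{r,s}=\{\pm e_i\pm e_j\}\cup\{\pm2e_i\mid i\le s\},
\]
where $i\neq j$ and $0\le s\le r$. For $D_{3,s}$ we assume $s\ge2$, since $D_{3,0}=A_3$
and $D_{3,1}$ is the system $D(2,1;\alpha)$ treated afterwards. A form is
\emph{diagonal} if it is induced by $(e_i,e_j)=\delta_{ij}\lambda_i$.

\begin{prop}\label{classical}
For these root systems, a lift is a realization if and only if it is diagonal and
there is a $\lambda$ with the following property. In types $A_r$ and $B_r$, all
$\lambda_i$ lie in $\{\lambda,1-\lambda\}$. In type $D_{r,s}$, we have
$\lambda_i=\lambda$ for $i\le s$ and $\lambda_i=1-\lambda$ for $i>s$.
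\end{prop}

\begin{proof}
Every plane falls into one of three classes.

The first class is spanned by two roots with disjoint supports, not both multiples of
basis vectors. Here (P2) applies, and it says that the form is diagonal. In type $A_r$
one takes $\lambda_i=(e_i-e_j,e_i-e_k)$, which by (P2) does not depend on $j$ and $k$.

The second class is spanned by $e_i\pm e_j$ and $e_j\pm e_k$. Here (P3) says that
\begin{equation}\label{two}
 \lambda_i=\lambda_j\quad\text{or}\quad\lambda_i+\lambda_j=1\qquad
 \text{for all }i\ne j.
\end{equation}

The third class consists of the planes $\langle e_i,e_j\rangle$. In type $B_r$, (P4)
repeats \eqref{two}. In type $D_{r,s}$ with $i,j>s$, (P2) says $\lambda_i=\lambda_j$.
For $i,j\le s$, (P4) says $\lambda_i=\lambda_j$ or $\lambda_i+\lambda_j=\frac23$, and
\eqref{two} leaves only the former. For $i\le s<j$, (P3) says
$\lambda_i+\lambda_j=1$ or $\lambda_j=3\lambda_i$. As $\lambda_i\ne0$, the latter
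implies the former by \eqref{two}.
\end{proof}

These forms exponentiate to the braidings of classical Cartan type and of the super
types $A(m,n)$, $B(m,n)$, $C(n)$, $D(m,n)$. The two values $\lambda$ and $1-\lambda$
account for the condition $m'+m''=1$ of \cite{FL}. In type $B_r$ the short roots
always satisfy (A). So a diagram of this type has no realization if the edge label at
its short node is not a power of the node label.

\begin{prop}\label{exceptional}
For the following root systems, a lift is a realization exactly in the case stated.
\begin{enumerate}
\item $E_6$, $E_7$, $E_8$, $F_4$: it is a multiple of the Killing form.
\item $D(2,1;\alpha)$, with roots $\pm2e_i$ and $\pm e_1\pm e_2\pm e_3$: it is
diagonal with $\lambda_1+\lambda_2+\lambda_3=1$.
\item $F(4)$, with the roots of $B_3$, $\pm e_4$ and
$\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$: it is diagonal with
$(\lambda_i)=(t,t,t,4-3t)$.
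\end{enumerate}
\end{prop}

\begin{proof}
(1) A multiple of the Killing form satisfies (A) everywhere. Conversely, each edge of
$E_n$ lies in a subdiagram of type $D_k$ with $k\ge4$. So (A) holds for all pairs by
Proposition~\ref{classical}, and this fixes the form up to a scalar. For $F_4$, apply
(P2) to $e_k$ and $e_i\pm e_j$ to see that the form is diagonal. Then apply it to
$e_i-e_j$ and $\frac12(e_1+\dots+e_4)$ to get $\lambda_i=\lambda_j$.

(2) By (P2) in the coordinate planes, the form is diagonal. The other planes contain
three pairs, of norms $4\lambda_i$, $N$, $N$, where $N=\lambda_1+\lambda_2+\lambda_3$.
So (P3) asks for $N=1$, or for $N=4\lambda_i$ for all $i$. The latter forces $N=0$,
which is impossible.

(3) As for $F_4$, the planes with two pairs say that the form is diagonal with
$\lambda_1=\lambda_2=\lambda_3=t$. The planes inside $B_3$ impose nothing further.
The remaining planes contain three pairs. Two of these have norm
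$N=\frac14(3t+\lambda_4)$, and the third has norm $t$, $2t$ or $\lambda_4$, with all
three possibilities occurring. Since $t\ne2t$, (P3) is equivalent to $N=1$.
\end{proof}

\subsection{Rank 3}

Rows now refer to \cite[Table~2]{Hec3}. Section~\ref{series} covers rows 1--6 and
8--11. It also shows that rows 12 and 14, which have root system $B_3$, are not
realizable. Row~17 contains an edge from row~7 of rank~2, so it is not realizable
either.

For the remaining rows we write a Gram matrix as
$[x_1,x_2,x_3\mid y_{12},y_{23},y_{13}]$, where $x_i=m_{ii}$ and $y_{ij}=-2m_{ij}$.
With $n_j=-c_{ij}$, the reflection at $i$ fixes $x_i$ and gives
\begin{equation}\label{refl}
\begin{gathered}
 x_j'=x_j-n_jy_{ij}+n_j^2x_i,\qquad y_{ij}'=2n_jx_i-y_{ij},\\
 y_{jl}'=y_{jl}+n_ly_{ij}+n_jy_{il}-2n_jn_lx_i.
\end{gathered}
\end{equation}
It fixes the whole matrix if (A) holds for both pairs at $i$.

\begin{prop}\label{rank3}
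Up to renumbering the nodes, the realizations of rows $7$, $13$, $15$, $16$ and $18$
are the matrices in Table~\ref{T2}.
\end{prop}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l}
row & Gram matrices\\\hline
7 & $[1,t,3t\mid t,3t,0]$,\quad $[1,1,3t\mid2-t,3t,0]$,\quad
    $[t,1,1\mid t,2-3t,2t]$,\\
  & $[1-t,3t,1\mid0,3t,2-2t]$,\quad where $2t,3t\notin2\Z$\\\hline
13 & $[\f23,\f23,1\mid\f23,\f43,0]$,\quad $[\f23,\f13,1\mid\f23,\f23,0]$\\\hline
15 & $[1,\f23,1\mid\f23,\f43,0]$,\quad $[1,\f13,1\mid\f23,\f23,0]$,\quad
     $[1,1,1\mid\f43,\f43,0]$,\quad $[\f23,1,\f23\mid\f23,\f23,\f23]$\\\hline
16 & $[1,\f23,\f53\mid\f23,\f53,0]$,\quad $[1,1,\f53\mid\f43,\f53,0]$,\quad
     $[1,\f23,1\mid\f23,1,\f13]$,\\
   & $[\f23,1,\f53\mid1,\f53,0]$,\quad $[\f23,\f53,\f53\mid\f53,\f53,0]$\\\hline
18 & $[\f{16}9,\f{16}9,\f23\mid\f{16}9,\f{16}9,0]$,\quad
     $[\f{16}9,\f89,\f23\mid\f{16}9,\f89,0]$
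\end{tabular}
\caption{The remaining realizations of rank 3. Row 7 is $G(3)$.}\label{T2}
\end{table}

\begin{proof}
By \eqref{refl}, each row of Table~\ref{T2} is closed under reflections, up to
renumbering. Every pair of nodes is orthogonal or appears in Table~\ref{T1}. So these
matrices are realizations.

Conversely, apply Corollary~\ref{rows} to the two edges of the first diagram in each
row of \cite[Table~2]{Hec3}. This determines the matrix up to one parameter $t$, and
it finishes row~7. In the other rows one reflection creates a new edge. The
$q$-diagram of that edge admits only the line shown, which fixes $t$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|l|c|c}
\text{row}&\text{first matrix}&\text{reflect at}&\text{new edge}&\text{line}&t\\\hline
13,\ \zeta\in\G_3&[t,t,1\mid t,2t,0]&3&(1-t,\,t,\,t)&\Ln4&\f23\\
13,\ \zeta\in\G_6&[t,t,1\mid t,2t,0]&3&(1-t,\,t,\,t)&\Ln6&\f13\\
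15&[1,t,1\mid t,2t,0]&3&(1-t,\,t,\,1)&\Ln5&\f23\\
16&[1,\f23,t\mid\f23,t,0]&2&(\f83-t,\,t-\f43,\,1)&\Ln3&\f53\\
18&[t,t,\f23\mid t,t,0]&3&(\f83-t,\,t,\,t)&\Ln4&\f{16}9
\end{array}
\]
It remains to exclude row~13 with $\zeta\in\G_6$. There the reflected matrix is
$[\frac13,\frac23,1\mid\frac13,\frac43,0]$. Reflecting it at node $2$, with
$n_1=n_3=2$, gives $y_{13}'=-2$. So nodes $1$ and $3$ are unconnected but not
orthogonal.
\end{proof}

\begin{oss}
Our results differ from the higher-rank statements of \cite{FL} in three places, none
of which affects their theorem in rank~2.
\begin{enumerate}
\item Row~13 of rank~3 with $\zeta\in\G_6$ is listed there as realizable. The last
reflection above rules it out.
\item For $F(4)$ the parameter is restricted there to one value, because two pairs of
fermionic roots are treated as strongly orthogonal. The sum of each pair is the root
$\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$, so the parameter is in fact free.
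\item For $D(2,1;\alpha)$, the norms $m'$, $m''$, $m'''$ of the bosonic roots add up
to $4$ rather than $2$.
\end{enumerate}
\end{oss}

\end{document}
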